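# The exact scope of Mitoma's criterion in Skorokhod's M1 topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ledger proved that processes in the dual of a nuclear Fréchet space are M1-tight as soon as all their scalar projections are. We determine all locally convex spaces $E$, and all sets $S\subset E$ of test functions, for which such a criterion holds. Three independent conditions are necessary and sufficient: nuclearity, a uniform boundedness principle in probability, and a sign condition on $S$. The second condition can fail for complete ultrabornological nuclear spaces, and then the criterion fails for J1 as well. We also prove an M1 version of Jakubowski's criterion in arbitrary locally convex spaces, and a dimension-free quantitative form of Ledger's theorem with the optimal exponent.

## 1. Introduction

Vector spaces are real, and locally convex spaces are Hausdorff. For such a space $F$, let $D(F)$ be the space of càdlàg paths $[0,T]\to F$ with the M1 topology (Section 2). For $K\subset F$, let $D(K)$ be the set of paths with values in $K$. For $\varphi\in F'$ put $x^\varphi(t)=\langle x(t),\varphi\rangle$.

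A *law* is a Borel probability measure. A family of laws on $D(F)$ is *$S$-tight*, where $S\subset F'$, if for each $\varphi\in S$ its image under $x\mapsto x^\varphi$ is tight on $D(\mathbb R)$. Tight families are $S$-tight, and the problem is the converse. In the main case, $F=E'$ is the strong dual of a space $E$ and $S\subset E$.

### Known results

For M1, Ledger [9, Theorems 3.1–3.3] proved that $E$-tight sequences are tight when $E$ is a nuclear Fréchet space. He also proved the corresponding statements on relative compactness and weak convergence. To my knowledge this remains the most general M1 theorem of its kind. In $\mathbb R^d$, the projection criteria of Whitt [18, Theorem 12.7.2] and of Szymanski and Wunderlich [16, Corollary 2.5] use every direction. M1 topologies over Hilbert spaces and metrizable spaces are studied in [12, 5].

For J1, the criterion is due to Mitoma [10] for nuclear Fréchet spaces. Fouque [4] extended it to their countable inductive limits and their strong duals. Fonseca-Mora [3] treats all nuclear spaces under an additional equicontinuity hypothesis on the Fourier transforms, and states that this hypothesis can be dropped if $E$ is ultrabornological. Theorem C below shows that this last statement needs a further assumption.

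Jakubowski [7, Theorem 3.1] treats completely regular spaces with metrizable compact sets. There, J1-tightness follows from compact containment together with J1-tightness along a point-separating family of continuous functions that is closed under addition.

In the converse direction, Okazaki and Takahashi [11] showed that the conclusion of Minlos' theorem forces nuclearity for barrelled spaces whose dual has Pietsch's property (B).

### New results

Write $[a,b]$ for the segment joining $a$ and $b$.

**Definition.** A set $S\subset F'$ is *sign-separating* if, whenever $a,b\in F$ and $0\notin[a,b]$, some $\varphi\in S$ satisfies $\langle a,\varphi\rangle\langle b,\varphi\rangle>0$.

Taking $a=b$ shows that such a set separates points. By Lemma 3.1, every point-separating linear subspace is sign-separating.

For a family of linear maps $u_i:E\to L^0(\Omega_i,\mathbb P_i)$ into spaces of real random variables, set
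$$\rho(\varphi)=\sup_i\mathbb E_i\min(1,|u_i\varphi|).\tag{1}$$
The family is *pointwise bounded* if $\rho(\lambda\varphi)\to0$ as $\lambda\to0$ for each $\varphi$. Equivalently, the laws of the $u_i\varphi$ are tight for each $\varphi$. It is *equicontinuous* if $\rho$ is continuous at $0$.

**Definition.** $E$ is *$L^0$-barrelled* if every pointwise bounded family of linear maps $u_i$, each continuous in probability, is equicontinuous.

Giving $E$ its Mackey topology changes neither $E'$ nor its strong topology. The normalisation in the next theorem is therefore no restriction. It is automatic for metrizable spaces and for barrelled spaces.

**Theorem A.** *Let $E$ be any locally convex space, carrying its Mackey topology, and let $S\subset E$. Every $S$-tight family of Radon laws on $D(E')$ is tight if and only if all of the following hold:*

- **(N)** *$E$ is nuclear;*
- **(U)** *$\operatorname{span}S$, with the topology induced by $E$, is $L^0$-barrelled;*
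- **(W)** *$S$ is sign-separating on $E'$.*

*If $E$ is a countable inductive limit of separable Fréchet spaces, the word "Radon" may be omitted.*

**Corollary 1.** *$E$-tightness implies tightness for Radon laws whenever $E$ is nuclear and is obtained from Fréchet spaces by countable inductive limits, quotients and arbitrary products. Examples are $E=\mathcal D(\Omega)$, $\mathcal S'$, $\mathcal E'(\Omega)$ and $\mathcal D'(\Omega)$. These give processes with values in $\mathcal D'(\Omega)$, $\mathcal S$, $C^\infty(\Omega)$ and $\mathcal D(\Omega)$ respectively.*

**Corollary 2.** *Let $E$ be a Fréchet space.*

1. *Every $E$-tight sequence of laws on $D(E')$ is tight if and only if $E$ is nuclear.*
2. *Every subset of $D(E')$ whose scalar projections are all relatively compact is relatively compact if and only if $E$ is Montel.*

Thus Ledger's compactness theorem and his tightness theorem have different ranges of validity. Once compact containment is known, only the sign condition matters.

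**Theorem B.** *For a locally convex space $F$ and $S\subset F'$, the following are equivalent.*

1. *$S$ is sign-separating.*
2. *If $K\subset F$ is compact, $A\subset D(K)$, and $\{x^\varphi:x\in A\}$ is relatively compact for each $\varphi\in S$, then $A$ is relatively compact.*
3. *An $S$-tight family $(\mu_i)$ of laws on $D(F)$ is tight, provided that for each $\varepsilon>0$ there is a metrizable compact $K$ with $\inf_i\mu_i(D(K))\ge1-\varepsilon$.*

Condition (N) alone fails for $S=E=\ell^2$. Condition (W) alone fails when $S$ is a basis of $\mathbb R^2$. Condition (U) can also fail alone, even for $S=E$.

**Theorem C.** *There is a complete, separable, ultrabornological nuclear space $E$ with a sequence $(\nu_n)$ of finitely supported laws on $E'$ such that all finite-dimensional marginals converge to $\delta_0$, but no subsequence is tight. Mitoma's criterion fails for this $E$ in the M1, J1 and uniform topologies.*

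For the last theorem, let $w(x,\delta)$ be the M1 modulus defined in (3), and write $\|Y\|_r=(\mathbb E|Y|^r)^{1/r}$.

**Theorem D.** *Let $A:\mathcal H\to\mathcal G$ be a Hilbert–Schmidt operator between separable Hilbert spaces, let $X$ be a càdlàg process in $\mathcal H$, and let $r,\delta>0$. Suppose that for all $\varphi\in\mathcal H$,*
$$\big\|\sup_t|X^\varphi(t)|\big\|_r\le M|\varphi|,\qquad \|w(X^\varphi,\delta)\|_r\le\omega|\varphi|.$$
*Then, with $C_r$ depending only on $r$,*
$$\|w(AX,\delta)\|_r\le C_r\,\|A\|_{\rm HS}\,M^{1/(r+1)}\,\omega^{r/(r+1)}.$$
*The exponent of $\omega$ cannot be increased, even in dimension two. The factor $\|A\|_{\rm HS}$ is optimal up to a constant depending on $r$.*

In Ledger's setting, $A$ is the inclusion $E_{-n}\to E_{-p}$. His Lemma 3.4 obtains finitely many test functions from a compactness argument and gives no such rate.

The division into compact containment and scalar tightness follows Jakubowski. Section 4 uses Minlos' Gaussian averaging and the Baire argument familiar from Mitoma's proof. Standard facts on locally convex and nuclear spaces are taken from [8, 13, 14].

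## 2. The M1 topology and its compact sets

As in [9], a jump at $T$ is allowed. We set $x(0-)=x(0)$.

For a path $x$ in a normed space, the completed graph is
$$\Gamma_x=\{(z,t):z\in[x(t-),x(t)]\},$$
with its natural order. It is an arc. A *parametrisation* is a continuous nondecreasing surjection $(u,r):[0,1]\to\Gamma_x$. The M1 distance $d(x,y)$ is the infimum of the uniform distances between parametrisations of $\Gamma_x$ and $\Gamma_y$, in the norm $\max(\|z\|,|t|)$.

Nondecreasing surjections of $[0,1]$ are uniform limits of increasing homeomorphisms. Hence, for any fixed parametrisations $\lambda_x$ and $\lambda_y$,
$$d(x,y)=\inf_h\|\lambda_x-\lambda_y\circ h\|_\infty,\tag{2}$$
where $h$ ranges over the increasing homeomorphisms of $[0,1]$.

For a continuous seminorm $p$ on $F$, let $\pi_p:F\to F/\ker p$ be the quotient map, and put $d_p(x,y)=d(\pi_px,\pi_py)$. These pseudometrics define the M1 topology on $D(F)$, which is Hausdorff and completely regular.

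Continuous linear maps send parametrisations to parametrisations, so they induce continuous maps of path spaces. By the same observation and (2), $d_p$ can be computed from parametrisations of the graphs in $F$ whenever these exist. Our topology is therefore Ledger's in his setting.

Let $Q=(\mathbb Q\cap[0,T])\cup\{T\}$. We use the following elementary facts.

- If $d_p(x_n,x)\to0$, then $p(x_n(t)-x(t))\to0$ at $t=0$, at $t=T$, and at every continuity point of $\pi_px$. This covers all but countably many $t$.
- Consequently, by right-continuity, $D(K)$ is closed whenever $K$ is closed.
- The maps $x\mapsto x^\varphi(t)$ are Borel [18, Theorem 11.5.2].
- The embedding of $F$ as constant paths and the evaluation $x\mapsto x(0)$ are continuous.

Define
$$H_p(a,b,c)=\min_{z\in[a,c]}p(b-z),\qquad
w_p(x,\delta)=\sup_{(t_1,t_2,t_3)\in I_\delta}H_p\big(x(t_1),x(t_2),x(t_3)\big).\tag{3}$$
Here $I_\delta$ consists of the triples in $[0,T]$ with $t_1\le t_2\le t_3<t_1+\delta$, together with the triples $(0,t,0)$ with $t<\delta$. The latter record the oscillation at time $0$. For càdlàg $x$, it suffices to take times in $Q$. In a normed space we omit the subscript $p$.

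The next two results are classical in $\mathbb R^d$. We prove them because $F$ need be neither metrizable nor complete.

**Lemma 2.1.** *Let $x$ be a càdlàg path in a normed space. Let $\hat x$ be its linear interpolation on a grid $0=t_0<\dots<t_k=T$ of mesh less than $\delta$. Then $d(x,\hat x)\le\max(\delta,4w(x,\delta))$.*

*Proof.* Put $\eta=w(x,\delta)$. It suffices to match the graphs over one grid interval. Let $a=x(t_i)$, $c=x(t_{i+1})$ and $L=\|c-a\|$. Let $(u,r)$ parametrise the part of $\Gamma_x$ from $(a,t_i)$ to $(c,t_{i+1})$. Distance to $[a,c]$ is continuous and convex, so every $u(s)$ is within $\eta$ of $[a,c]$. If $L=0$, match $(u,r)$ with $(a,r)$.

Suppose $L>0$. Put $e=(c-a)/L$, choose a functional $\ell$ of norm one with $\ell(e)=1$, and let $f(s)=\ell(u(s)-a)$. Then
$$-\eta\le f\le L+\eta,\qquad\|u(s)-a-f(s)e\|\le2\eta.$$
For $t_i\le t\le t'\le t_{i+1}$, the point $x(t)$ is within $\eta$ of $[a,x(t')]$. Hence
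$$\ell(x(t)-a)\le\max\{0,\ell(x(t')-a)\}+\eta\le\ell(x(t')-a)+2\eta.$$
Passing to left limits and convex combinations gives $f(s)\le f(s')+2\eta$ for $s\le s'$.

The function $m(s)=\min\{L,\max_{\sigma\le s}f(\sigma)\}$ is continuous and nondecreasing from $0$ to $L$, and $|m-f|\le2\eta$. Match $(u,r)$ with
$$\big(a+m(s)e,\ t_i+(t_{i+1}-t_i)m(s)/L\big).$$
The spatial error is at most $4\eta$, and the time error is less than $\delta$. ∎

**Proposition 2.2.** *A set $A\subset D(F)$ is relatively compact if and only if*

*(a) $A\subset D(K)$ for some compact $K\subset F$, and*

*(b) $\omega_p(\delta):=\sup_{x\in A}w_p(x,\delta)\to0$ as $\delta\to0$, for every continuous seminorm $p$.*

*Proof.* In a regular space, a set is relatively compact exactly when every ultrafilter on it converges in the ambient space.

*Necessity of (a).* An ultrafilter on $[0,T]$ converges to some $t$ and contains either $[0,t)$ or $[t,T]$. Its image under a path $x\in D(F)$ therefore converges, so the range of $x$ has compact closure. The union $L_x$ of all segments with endpoints in this closure is also compact.

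Take an ultrafilter on the set of pairs $(y,t)\in A\times[0,T]$, and let $x$ be the limit of $y$ along it. For every $p$,
$$\operatorname{dist}_p(y(t),L_x)\le d_p(y,x)\to0.$$
Since $L_x$ is compact, $y(t)$ converges along the ultrafilter to a point of $L_x$. This proves (a).

*Necessity of (b).* Fix $x$ and a parametrisation $(u,r)$ of the graph of $\pi_px$. Let $\bar w_x(\delta)$ be the supremum of $H(u(s_1),u(s_2),u(s_3))$ over the ordered triples with $r(s_3)-r(s_1)<\delta$ and the triples $(0,s,0)$ with $r(s)<\delta$. Ordered graph points with a common time coordinate lie in order on one segment. So $\bar w_x(\delta)\to0$, by compactness of $[0,1]^3$.

By (2), $d_p(x,y)<\eta$ implies $w_p(y,\eta)\le\bar w_x(3\eta)+2\eta$. Given $\varepsilon$, choose $\eta=\eta_x$ so that the right side is less than $\varepsilon$. Covering $\overline A$ by finitely many of the resulting balls gives (b).

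*Sufficiency.* Let $\mathcal U$ be an ultrafilter on $A$, and put $z(t)=\lim_{\mathcal U}x(t)\in K$. Then $w_p(z,\delta)\le\omega_p(\delta)$.

Suppose $z$ had two distinct cluster values $a,b$ on one side of some time. Choose $p$ with $p(a-b)>0$. Arbitrarily short intervals would contain ordered triples with values close to $(a,b,a)$, contradicting (b). Since $K$ is compact, $z$ therefore has all one-sided limits. Condition (b) also gives $z(0+)=z(0)$, and $H_p(z(t-),z(t),z(t+))=0$ for $0<t<T$.

Set $y(t)=z(t+)$ for $t<T$, and $y(T)=z(T)$. Then $y\in D(K)$, $y(t-)=z(t-)$, and $w_p(y,\delta)\le\omega_p(\delta)$. Moreover $\pi_py=\pi_pz$ at $0$, at $T$, and at the continuity points of $\pi_py$.

Choose a grid of such points with mesh less than $\delta$. Along $\mathcal U$, the interpolation $\hat x$ converges to $\hat y$ uniformly in the seminorm $p$. Lemma 2.1 gives
$$\lim_{\mathcal U}d_p(x,y)\le2\max(\delta,4\omega_p(\delta)).$$
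Letting $\delta\to0$ shows that $\mathcal U$ converges to $y$. ∎

## 3. Sign-separating sets

*Proof of Theorem B.* Say that $\varphi$ *detects* $(a,b,c)$ if $H_{|\varphi|}(a,b,c)>0$, that is, if
$$\langle a-b,\varphi\rangle\langle c-b,\varphi\rangle>0.$$
This is an open condition on the triple. Statement 1 says that every triple with $b\notin[a,c]$ is detected by a member of $S$.

**1 ⇒ 2.** Fix $p$ and $\varepsilon>0$. The set $\Sigma=\{(a,b,c)\in K^3:H_p(a,b,c)\ge\varepsilon\}$ is compact, and each of its points is detected. Hence there are $\varphi_1,\dots,\varphi_k\in S$ and $\eta>0$ with $\max_jH_{|\varphi_j|}>\eta$ on $\Sigma$. For all $x\in D(K)$ and $\delta>0$ it follows that
$$w_p(x,\delta)>\varepsilon\ \Longrightarrow\ \max_jw(x^{\varphi_j},\delta)>\eta.$$
By Proposition 2.2 in $\mathbb R$, the right-hand inequality fails for every $x\in A$ once $\delta$ is small. Proposition 2.2 in $F$ now shows that $A$ is relatively compact. This argument used only detection of triples in $K^3$.

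**1 ⇒ 3.** Take $K$ as in the statement. The set $\{(a,b,c)\in K^3:b\notin[a,c]\}$ is second countable, hence Lindelöf. So countably many $\varphi_1,\varphi_2,\ldots\in S$ detect all its points. Choose compact sets $C_j\subset D(\mathbb R)$ with $\sup_i\mu_i(x^{\varphi_j}\notin C_j)\le2^{-j}\varepsilon$. The closed set
$$\{x\in D(K):x^{\varphi_j}\in C_j\text{ for all }j\}$$
is compact by the preceding argument. It has $\mu_i$-measure at least $1-2\varepsilon$ for every $i$.

**2 ⇒ 1 and 3 ⇒ 1.** Suppose that $0\notin[a,b]$ but $\langle a,\varphi\rangle\langle b,\varphi\rangle\le0$ for all $\varphi\in S$. For $n\ge3$ put
$$x_n=a\,\mathbf 1_{[0,T/2)}+b\,\mathbf 1_{[T/2+T/n,\,T]}.$$
For $\varphi\in S$, the paths $x_n^\varphi$ are uniformly bounded, monotone, and constant on $[0,T/2)$. They therefore form a relatively compact set.

Choose $p$ with $H_p(a,0,b)>0$. Then $w_p(x_n,\delta)\ge H_p(a,0,b)$ whenever $T/n<\delta$. So $\{x_n\}\subset D(\{a,0,b\})$ is not relatively compact, and $(\delta_{x_n})$ is not tight. ∎

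**Lemma 3.1.** *If $(e_j)\subset F'$ separates points, then $\{e_j+qe_k:q\in\mathbb Q,\ j,k\text{ arbitrary}\}$ is sign-separating. So is every point-separating additive subgroup of $F'$.*

*Proof.* Let $0\notin[a,b]$. If $a$ and $b$ are linearly dependent, then $b$ is a positive multiple of $a\ne0$, and some $e_j$ works.

Otherwise, for some $j,k$, the vectors $(\langle a,e_j\rangle,\langle a,e_k\rangle)$ and $(\langle b,e_j\rangle,\langle b,e_k\rangle)$ are independent. The pairs $(s,t)$ for which $se_j+te_k$ is positive at both $a$ and $b$ then form a nonempty open cone. This cone contains an integer pair with $s\neq0$. Both $se_j+te_k$ and $e_j+(t/s)e_k$ have the required property. ∎

Jakubowski's J1 hypothesis of closure under addition is not enough for M1. The nonnegative functions in $\mathcal S(\mathbb R)$ separate the points of $\mathcal S'$ and are closed under addition. They fail the sign condition for $a=\delta_0$ and $b=-\delta_1$.

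## 4. Sufficiency in Theorem A

For a continuous seminorm $q$ on $E$, put
$$B_q=\{f\in E':|\langle f,\varphi\rangle|\le q(\varphi)\text{ for all }\varphi\in E\}.$$
If $E$ is nuclear, its bounded sets are precompact, so the strong and weak\* topologies agree on $B_q$. The seminormed space $(E,q)$ is also separable. Thus $B_q$ is a metrizable compact subset of $E'$.

The next lemma uses the standard arguments for barrelled topological vector spaces [1].

**Lemma 4.1.** *Baire locally convex spaces are $L^0$-barrelled. The class of $L^0$-barrelled spaces is stable under quotients, countable inductive limits and arbitrary products.*

*Proof.* Let $\rho$ be given by (1) for a pointwise bounded family of continuous maps. It is subadditive and lower semicontinuous. Each set $\{\rho\le\varepsilon\}$ is closed, balanced and absorbing. In a Baire space this set has an interior point, so $\{\rho\le2\varepsilon\}$ is a neighbourhood of $0$.

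Next, let $E$ have the final locally convex topology for linear maps $j_n:E_n\to E$, $n\ge1$, whose ranges span $E$. This includes quotients. Suppose each $\rho\circ j_n$ is continuous. Choose absolutely convex neighbourhoods $U_n$ of $0$ on which $\rho\circ j_n\le2^{-n}\varepsilon$. Then $\rho\le\varepsilon$ on the neighbourhood $\bigcup_N\sum_{n\le N}j_n(U_n)$.

Finally, let $E$ be a product of $L^0$-barrelled spaces. Then $\rho$ is continuous on every finite subproduct. It suffices to find, for each $\varepsilon$, a finite set of coordinates such that $\rho\le\varepsilon$ on all vectors vanishing there. If there is none, lower semicontinuity yields vectors $\varphi_k$ with finite disjoint supports and $\rho(\varphi_k)>\varepsilon$. The map $(c_k)\mapsto\sum c_k\varphi_k$ is continuous from the Baire space $\mathbb R^{\mathbb N}$ to $E$. The unit vectors tend to $0$ in $\mathbb R^{\mathbb N}$, so $\rho(\varphi_k)\to0$, a contradiction. ∎

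**Proposition 4.2.** *Let $E$ be nuclear, and let $E_0$ be a dense $L^0$-barrelled subspace. Let $(\mu_i)$ be Radon laws on $D(E')$ such that, for each $\varphi\in E_0$, the laws of $\sup_t|x^\varphi(t)|$ are tight. Then for every $\varepsilon>0$ there is a continuous seminorm $q$ with*
$$\inf_i\mu_i(D(B_q))\ge1-\varepsilon.$$
*If $E$ is a countable inductive limit of separable Fréchet spaces, the laws need not be assumed Radon.*

*Proof.* **Step 1: equicontinuity over all random times.** For each $i$ and each Borel map $\tau:D(E')\to Q$, define
$$u_{i,\tau}:E\to L^0(\mu_i),\qquad(u_{i,\tau}\varphi)(x)=x^\varphi(\tau(x)).$$

We first check that each of these maps is continuous. A compact set $K\subset E'$, viewed as a family of deterministic maps, is pointwise bounded. It is therefore equicontinuous on $E_0$, and on $E$ by density. Since $\mu_i$ is Radon, Proposition 2.2 shows that for each $\eta>0$ there is a continuous seminorm $q_i$ with $\mu_i(D(B_{q_i}))\ge1-\eta$. Then $\int\min(1,|u_{i,\tau}\varphi|)\,d\mu_i\le q_i(\varphi)+\eta$, which proves continuity.

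The whole family $(u_{i,\tau})$ is pointwise bounded on $E_0$, because $|u_{i,\tau}\varphi|\le\sup_t|x^\varphi(t)|$. It is thus equicontinuous on $E_0$. The associated function $\rho$ is lower semicontinuous on $E$, so the family is equicontinuous on $E$.

Use the bound $1-\cos\theta\le2\min(1,|\theta|)$, and choose a continuous Hilbertian seminorm $p$ with $2\rho\le\varepsilon$ on $\{p\le1\}$. Then
$$\int\big(1-\cos u_{i,\tau}\varphi\big)\,d\mu_i\le\varepsilon+2p(\varphi)^2\qquad\text{for all }i,\tau,\varphi.\tag{4}$$

**Step 2: Gaussian averaging.** By nuclearity, there is a continuous Hilbertian seminorm $q\ge p$ with $\sum_jp(e_j)^2\le\varepsilon$ for every finite $q$-orthonormal system $(e_j)$.

Let $V\subset E$ be finite-dimensional, and put
$$B_{q,V}=\{f\in E':|\langle f,\varphi\rangle|\le q(\varphi)\text{ for all }\varphi\in V\}.$$
Choose a basis of $V$ consisting of $q$-orthonormal vectors $e_j$ and $q$-null vectors $n_k$. In (4), substitute $\varphi=\sum\gamma_je_j+\lambda\sum\gamma'_kn_k$ with independent standard Gaussian coefficients, and average. Writing $f=x(\tau(x))$, we obtain
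$$\int\Big(1-\exp\Big[-\tfrac12\sum_j\langle f,e_j\rangle^2-\tfrac{\lambda^2}2\sum_k\langle f,n_k\rangle^2\Big]\Big)d\mu_i\le3\varepsilon.$$
If $f\notin B_{q,V}$, then either $\sum_j\langle f,e_j\rangle^2>1$ or some $\langle f,n_k\rangle$ is nonzero. Letting $\lambda\to\infty$ gives
$$\mu_i\big(x(\tau(x))\notin B_{q,V}\big)\le\frac{3\varepsilon}{1-e^{-1/2}}\le8\varepsilon.\tag{5}$$

**Step 3: choice of the time.** A path that leaves the closed set $B_{q,V}$ does so at some time in $Q$. Let $\tau$ be the first such time in a fixed enumeration of $Q$, with $\tau=0$ if there is none. By (5), the open set $O_V=D(E')\setminus D(B_{q,V})$ satisfies $\mu_i(O_V)\le8\varepsilon$.

The sets $O_V$ form an upward directed family with union $D(E')\setminus D(B_q)$. Every compact subset of the union lies in a single $O_V$. Since $\mu_i$ is Radon, the union has measure at most $8\varepsilon$. This proves the first assertion.

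The Radon property was used twice. Suppose $E$ is a countable inductive limit of separable Fréchet spaces. Then each $u_{i,\tau}$ is continuous on every Fréchet step by dominated convergence, and hence on $E$ by the second paragraph of the proof of Lemma 4.1. Also $E$ is separable, so in Step 3 an increasing sequence of spaces $V$ with dense union suffices. ∎

*Proof of sufficiency in Theorem A.* By (W) and the Hahn–Banach theorem, $E_0=\operatorname{span}S$ is dense. For an $S$-tight family, the laws of $\sup_t|x^\varphi(t)|$ are tight for $\varphi\in S$. By the triangle inequality they are tight for all $\varphi\in E_0$. Proposition 4.2 gives containment in metrizable compact sets, and Theorem B gives tightness. ∎

Corollary 1 follows from Lemmas 3.1 and 4.1. For the examples, $\mathcal D(\Omega)$, $\mathcal S'$ and $\mathcal E'(\Omega)$ are countable inductive limits of separable Fréchet spaces. The space $\mathcal D'(\Omega)$ is isomorphic to $(s')^{\mathbb N}$, where $s$ is the space of rapidly decreasing sequences [17].

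The proof also strengthens Ledger's theorem in his original setting. Let $(h_j)$ be the Hermite functions. By Proposition 4.2, Theorem B and Lemma 3.1, a family of laws on $D(\mathcal S')$ is tight if and only if

- the laws of $\sup_t|x^\varphi(t)|$ are tight for each $\varphi\in\mathcal S$, and
- the projections along the countably many functions $h_j+qh_k$, $q\in\mathbb Q$, are M1-tight.

The first condition is automatic for processes with values in the sub-probability measures, such as those of [9, Section 4].

## 5. Necessity in Theorem A, and consequences

Assume that every $S$-tight family of Radon laws on $D(E')$ is tight. The Dirac masses in the proof of Theorem B show that (W) holds. Using constant paths and evaluation at $0$, we also obtain:

> $(*)$ A family of Radon laws on $E'$ is tight whenever its images under each $\varphi\in S$ are tight.

**Step 1: $E$ is barrelled.** Let $B\subset E'$ be weak\* bounded, and let $C$ be its weak\* closed absolutely convex hull. Apply $(*)$ to $\{\delta_f:f\in C\}$. It follows that $C$ lies in a strongly compact set, so $C$ is weak\* compact. Since $E$ has its Mackey topology, $C$ is equicontinuous. Thus $E$ is barrelled, and every weak\* compact subset of $E'$ lies in some $B_q$.

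**Step 2: $E$ is nuclear.** Let $E'_q$ be the Banach space with unit ball $B_q$, and let $q'$ be its norm. Fix a continuous seminorm $p$. Let $\mathcal M_p$ be the family of all finitely supported laws $\nu$ on $E'$ with
$$\int|\langle f,\varphi\rangle|\,\nu(df)\le p(\varphi)\qquad\text{for all }\varphi\in E.$$
By Markov's inequality, $(*)$ and Step 1, there is a continuous seminorm $q\ge p$ with $\nu(B_q)\ge\frac12$ for all $\nu\in\mathcal M_p$.

Let $f_1,\dots,f_n\in E'_p$ be nonzero and satisfy $\sum_j|\langle f_j,\varphi\rangle|\le p(\varphi)$ for all $\varphi$. Put
$$\sigma=\sum_jq'(f_j),\qquad\nu=\sum_j\frac{q'(f_j)}\sigma\,\delta_{\sigma f_j/q'(f_j)}.\tag{6}$$
Then $\nu\in\mathcal M_p$, and $q'=\sigma$ holds $\nu$-almost surely. Hence $\sigma\le1$. By homogeneity, every finite family in $E_p'$ satisfies
$$\sum_jq'(f_j)\le\sup_{p(\varphi)\le1}\sum_j|\langle f_j,\varphi\rangle|=\max_{\pm}p'\Big(\sum_j\pm f_j\Big).$$
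That is, the inclusion $E'_p\to E'_q$ is absolutely summing.

The existence of such a $q$ for every $p$ is one of Pietsch's characterisations of nuclearity [13, §4.1]. To recall why, a product of two absolutely summing maps is nuclear, and a map with nuclear adjoint is absolutely summing. Composing four successive linking maps between the local Banach spaces of $E$ therefore gives a nuclear map. This proves (N).

**Step 3: (U) holds.** Let $(u_i)$ be a pointwise bounded family of continuous linear maps from $\operatorname{span}S$ to spaces $L^0$. This subspace is dense and $L^0$ is complete, so each $u_i$ extends continuously to $E$.

Minlos' theorem [15] states that a continuous positive definite function on a nuclear space, equal to $1$ at $0$, is the Fourier transform of a weak\* Radon law on the dual. Apply it to $\varphi\mapsto\mathbb E_i\exp(\sqrt{-1}\,u_i\varphi)$ to obtain laws $\nu_i$. The weak\* and strong topologies agree on every weak\* compact set, since such a set lies in some $B_q$. So each $\nu_i$ defines a Radon law for the strong topology.

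By $(*)$, the family $(\nu_i)$ is tight. For each $\varepsilon$ there is thus a $q$ with $\inf_i\nu_i(B_q)\ge1-\varepsilon$. It follows that $\rho(\varphi)\le q(\varphi)+\varepsilon$. Hence $(u_i)$ is equicontinuous, and Theorem A is proved. ∎

*Proof of Corollary 2.* (1) Sufficiency is contained in Theorem A, since nuclear Fréchet spaces are separable.

Suppose $E$ is not nuclear. Then there is a $p$ for which no inclusion $E'_p\to E'_q$ is absolutely summing. Choose continuous seminorms $p\le q_1\le q_2\le\cdots$ such that every continuous seminorm is bounded by some $q_k$. For each $k$, construction (6) with $q=q_k$ can be carried out with $\sigma>1$. This gives $\nu_k\in\mathcal M_p$ with $\nu_k(B_{q_k})=0$. Every compact subset of $E'$ lies in some $B_{q_k}$. The corresponding laws of constant paths are therefore $E$-tight but not tight.

(2) By Theorem B and the use of constant paths, the stated property holds exactly when every weak\* bounded subset of $E'$ is strongly relatively compact. For a Fréchet space, the weak\* bounded sets are the equicontinuous sets.

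If $E$ is Montel, the strong and weak\* topologies agree on each $B_q$, so the property holds. Conversely, if the equicontinuous sets are strongly precompact, then the bounded subsets of $E$ are precompact, by Grothendieck's precompactness lemma [8, §21.7]. Since $E$ is Fréchet, it is Montel. ∎

Ledger's weak convergence theorem extends too, and the limit need not be known in advance.

**Corollary 3.** *Assume (N), (U) and (W), and let $(\mu_n)$ be an $S$-tight sequence of Radon laws on $D(E')$. Then every subsequence has a further subsequence converging weakly to a Radon law.*

*Suppose also that there is a set $J\subset[0,T]$ of full Lebesgue measure, containing $T$, such that the laws of $(x^{\varphi_1}(t_1),\dots,x^{\varphi_k}(t_k))$ converge for all $k$, all $\varphi_j\in S$ and all $t_j\in J$. Then $(\mu_n)$ converges weakly.*

*Proof.* A compact set $C\subset D(E')$ lies in some $D(B_q)$. By the Lindelöf property, countably many $\varphi\in S$ separate the points of $B_q$. Thus $C$ embeds in $D(\mathbb R)^{\mathbb N}$ and is metrizable. On a completely regular space, a sequence of Radon laws that is tight on metrizable compact sets has a subsequence converging weakly to a Radon law [2, Theorem 8.6.7]. This gives the first assertion.

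Let $\mu$ and $\mu'$ be two subsequential limits, and fix finitely many $\varphi_j\in S$. For $t=T$, and for all $t$ outside a countable set, the maps $x\mapsto x^{\varphi_j}(t)$ are almost surely continuous under both laws. The finite-dimensional distributions of the paths $x^{\varphi_j}$ under $\mu$ and $\mu'$ therefore agree on a dense set of times containing $T$. By right-continuity they agree at all times.

Both laws are carried by one countable union of metrizable compact sets, which is a standard Borel space. Countably many of the Borel maps $x\mapsto x^\varphi(t)$, with $\varphi\in S$ and $t\in Q$, separate its points. They therefore generate its Borel $\sigma$-algebra, and $\mu=\mu'$. ∎

**Remark (the J1 topology).** For $S=E$, conditions (N) and (U) also characterise the validity of the criterion for Radon laws in J1. Their necessity used only constant paths. For sufficiency, a J1-Radon law induces an M1-Radon law, so Proposition 4.2 gives compact containment. Compact subsets of $E'$ are metrizable, so Jakubowski's theorem quoted in the introduction applies. See [6] for a correction to the construction of the J1 topology in [7].

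## 6. Proof of Theorem C

Let $\mathbb T$ be the tree of finite binary words. Identify a branch $\xi\in\{0,1\}^{\mathbb N}$ with the set of its initial segments $\xi|n$. Define
$$E=\{\varphi:\mathbb T\to\mathbb R\ :\ \varphi\text{ is nonzero at only finitely many vertices of each branch}\}.$$
Give $E$ the topology generated by the seminorms
$$q_{\xi,c}(\varphi)=\sum_{v\in\xi}c_v|\varphi(v)|,\qquad\xi\text{ a branch},\quad c_v\ge0.$$

**$E$ is complete, nuclear and separable.** Restriction to the branches identifies $E$ with a closed subspace of $\prod_\xi\mathbb R^{(\xi)}$. Each factor is a countable direct sum of lines, hence complete and nuclear. So $E$ is complete and nuclear. The finitely supported functions are dense, so $E$ is separable.

**A set $N\subset\mathbb T$ with no infinite antichain is covered by finitely many branches.** Suppose $N$ is not so covered. Call a word $v$ *large* if the words of $N$ extending $v$ cannot be covered by finitely many branches. The root is large, and every large word has a large child. Hence some branch $\xi$ consists of large words.

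For every $n$ there is then a word of $N$ that extends $\xi|n$ and does not lie on $\xi$. Choose such words successively, each time taking $n$ greater than the lengths of the words already chosen. They form an infinite antichain in $N$.

**$E$ is ultrabornological.** Let $\mathcal I$ be the family of subsets of $\mathbb T$ that meet each branch in a finite set. Then $E=\bigcup_{A\in\mathcal I}\mathbb R^A$, and each inclusion of the Fréchet space $\mathbb R^A$ is continuous.

Let $p$ be a seminorm on $E$ whose restriction to every $\mathbb R^A$ is continuous, and put $c_v=p(\mathbf 1_v)$. Expanding $\varphi$ in $\mathbb R^{\operatorname{supp}\varphi}$ gives
$$p(\varphi)\le\sum_vc_v|\varphi(v)|.$$
A continuous seminorm on $\mathbb R^A$ depends on finitely many coordinates. So $N=\{v:c_v>0\}$ meets every $A\in\mathcal I$ in a finite set. Antichains belong to $\mathcal I$, so $N$ is covered by finitely many branches. Hence $p$ is continuous on $E$.

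Thus $E$ is the locally convex inductive limit of the Fréchet spaces $\mathbb R^A$. It is ultrabornological, and in particular barrelled.

**The laws.** Let $\epsilon_v\in E'$ be evaluation at $v$, and let $\nu_n$ be the uniform law on $\{\epsilon_v:|v|=n\}$. If $\xi$ is a uniformly random branch, then $\epsilon_{\xi|n}$ has law $\nu_n$. For every $\varphi\in E$ and every $\xi$, we have $\langle\epsilon_{\xi|n},\varphi\rangle=0$ for all large $n$. All finite-dimensional marginals of $\nu_n$ therefore converge to $\delta_0$.

Let $K\subset E'$ be compact. Since $E$ is barrelled, $K\subset B_q$ for a sum $q$ of finitely many seminorms $q_{\xi,c}$, involving $k$ branches say. Testing against $\mathbf 1_v$ shows that $\epsilon_v\in K$ only if $v$ lies on one of these branches. Hence
$$\nu_n(K)\le k2^{-n}\to0,$$
and no subsequence is tight.

Evaluation at time $0$ is continuous in the M1, J1 and uniform topologies. The corresponding laws of constant paths therefore give a counterexample in all three. ∎

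This contradicts the assertion for ultrabornological nuclear spaces in the arXiv version of [3]. It does not affect the criterion of [3] that assumes equicontinuous Fourier transforms.

## 7. Proof of Theorem D

Let $(e_j)$ be an orthonormal basis of $\mathcal G$. Put $g=\sum_j\gamma_jA^*e_j$, where the $\gamma_j$ are independent standard Gaussians, independent of $X$. Then $g$ is a Gaussian vector in $\mathcal H$, and
$$\mathbb E_g\langle z,g\rangle\langle z',g\rangle=\langle Az,Az'\rangle,\qquad\mathbb E_g|g|^r\le C_r\|A\|_{\rm HS}^r.\tag{7}$$
Here and below, $C_r$ may change from line to line.

**A pathwise inequality.** Write $\|Ax\|_\infty=\sup_t|Ax(t)|$. We claim that every $x\in D(\mathcal H)$ satisfies
$$w(Ax,\delta)^{r+1}\le20\cdot2^r\,\|Ax\|_\infty\;\mathbb E_g\,w(x^g,\delta)^r.\tag{8}$$

Fix $(t_1,t_2,t_3)\in I_\delta$. Put $a=A(x(t_1)-x(t_2))$, $b=A(x(t_3)-x(t_2))$ and $R=2\|Ax\|_\infty$. Suppose $h=\operatorname{dist}(0,[a,b])>0$, and note that $h\le R$.

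Choose orthonormal coordinates in the span of $a$ and $b$, with the first axis pointing to the point of $[a,b]$ nearest to $0$. If the span is a line, take the second coordinates to be zero. Then $a_1,b_1\ge h$ and $|a_2|,|b_2|\le R$. By (7), the pair
$$\big(x^g(t_1)-x^g(t_2),\ x^g(t_3)-x^g(t_2)\big)$$
has the law of $(a_1\gamma_1+a_2\gamma_2,\ b_1\gamma_1+b_2\gamma_2)$.

On the event $\{|\gamma_1|\ge1,\ |\gamma_2|\le h/(2R)\}$, these two numbers have the same sign and modulus at least $h/2$. We have $\mathbb P(|\gamma_1|\ge1)>0.31$, and the Gaussian density exceeds $0.35$ on $[-\frac12,\frac12]$. So the event has probability at least $h/(10R)$, and
$$\mathbb E_g\,w(x^g,\delta)^r\ge\Big(\frac h2\Big)^r\frac h{10R}.$$
Taking the supremum over triples proves (8).

**Moments.** By (7), $|Az|^r=\mathbb E_g|\langle z,g\rangle|^r/\mathbb E|\gamma_1|^r$. Fubini's theorem and the hypotheses give
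$$\mathbb E\|AX\|_\infty^r\le C_rM^r\|A\|_{\rm HS}^r,\qquad\mathbb E\,\mathbb E_g\,w(X^g,\delta)^r\le C_r\omega^r\|A\|_{\rm HS}^r.$$
Raise (8) to the power $r/(r+1)$, and apply Hölder's inequality with exponents $r+1$ and $(r+1)/r$:
$$\mathbb E\,w(AX,\delta)^r\le C_r\big(\mathbb E\|AX\|_\infty^r\big)^{1/(r+1)}\big(\mathbb E\,\mathbb E_g\,w(X^g,\delta)^r\big)^{r/(r+1)}.$$
Inserting the two moment bounds proves the inequality of the theorem.

**Optimality of the exponent.** Let $A$ be the identity on $\mathbb R^2$, let $\delta\le T/2$, and let $0<h\le1$. Let $(e,f)$ be a uniformly rotated orthonormal frame, and put
$$X=(he+f)\,\mathbf 1_{[0,T/2)}+(he-f)\,\mathbf 1_{[T/2+\delta/2,\,T]}.$$
Then $w(X,\delta)=h$, and $M=\sqrt2$ is admissible. For a unit vector $\varphi$,
$$w(X^\varphi,\delta)=\big(h|\langle e,\varphi\rangle|-|\langle f,\varphi\rangle|\big)^+\le h\,\mathbf 1_{\{|\langle f,\varphi\rangle|<h\}}.$$
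The event on the right has probability $\frac2\pi\arcsin h\le h$. So $\omega=h^{(r+1)/r}$ is admissible, and $w(X,\delta)=\omega^{r/(r+1)}$. Letting $h\to0$ rules out any larger exponent.

**Optimality of the Hilbert–Schmidt norm.** Let $Z$ be a standard Gaussian vector in a finite-dimensional subspace $V\subset\mathcal H$, and put $X=Z\,\mathbf 1_{[T/2,\,T/2+\delta/2)}$. The hypotheses hold with $M=\omega=\|\gamma_1\|_r$, while $w(AX,\delta)=|AZ|$. By the equivalence of Gaussian moments, $\|w(AX,\delta)\|_r\ge c_r\|A|_V\|_{\rm HS}$. The supremum of the right side over $V$ is $c_r\|A\|_{\rm HS}$. ∎
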